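\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Filt}{Filt}
\DeclareMathOperator{\Grad}{Grad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
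\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Aone}{\mathbb{A}^1}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\mm}{\mathfrak{m}}

\begin{document}

\title{Local structure of algebraic stacks with non-reductive stabilizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a $\Theta$-stratum is a quotient of an affine scheme by a
parabolic group whenever its center is a quotient of an affine scheme by
$\GL_n$. We deduce \'etale local structure and slice theorems at points with
graded non-reductive stabilizer and non-negative tangent weights, which extend
the theorem of Alper, Hall and Rydh. In characteristic zero we show that,
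without a condition on the stack, the local structure theorem fails for every
non-reductive stabilizer.
\end{abstract}

\maketitle

\section{Introduction}

Fix a Noetherian ring $k$. In this paper the word \emph{stack} stands for a
quasi-separated algebraic stack, locally of finite type over $k$, with affine
stabilizers and separated diagonal. A \emph{quotient stack} is a stack of the
form $[X/\GL_r]$ with $X$ an algebraic space. Put $\Theta=[\Aone/\Gm]$.
Halpern-Leistner~\cite{HL} attaches to a stack $\cX$ its stacks of filtered and
graded points
\[
    \Filt(\cX):=\Map(\Theta,\cX),\qquad \Grad(\cX):=\Map(B\Gm,\cX).
\]
They play the roles of the Bia{\l}ynicki-Birula decomposition and of the fixed
locus. A graded point is a point of $\cX$ with a cocharacter of its stabilizer.
The two points of $\Theta$ give
\begin{itemize}
    \item the map $\ev\colon\Filt(\cX)\to\cX$, restriction to the open point,
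    \item the map $\gr\colon\Filt(\cX)\to\Grad(\cX)$, restriction to the closed
        point. The projection $\Theta\to B\Gm$ induces a section $\sigma$ of $\gr$.
\end{itemize}
Let $\cZ\subset\Grad(\cX)$ be a locally closed substack and $\cS=\gr^{-1}(\cZ)$.
If $\ev$ embeds $\cS$ in $\cX$, then $\cS$ is called a
\emph{$\Theta$-stratum} with center $\cZ$. Harder--Narasimhan strata are the
standard examples.

There is a concrete model for the map $\cS\to\cZ$. Let $\mu$ be a cocharacter of
$\GL_r$ and let $P=N\rtimes M$ be its parabolic subgroup, where $N$ is the
unipotent radical and $M$ is the centralizer of $\mu$. We call a separated
$P$-scheme $Y$ of finite type \emph{contracted} if the action of $\mu$ extends
to an action of the monoid $\Aone$. Multiplication by zero then induces a morphism
\begin{equation}\label{eq:model}
    [Y/P]\to[Y^{\mu}/M].
\end{equation}
Actions of this kind are the input of non-reductive geometric invariant
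theory~\cite{BDHK,HHJ}. If $\cX$ is the quotient of a separated scheme by
$\GL_r$, then $\gr$ is a disjoint union of such morphisms~\cite{HL}. For a
general stack the following is known.
\begin{enumerate}[label=(\Roman*)]
    \item\label{known:AHR} Over an algebraically closed field, a point with
        linearly reductive stabilizer $G$ has an \'etale neighbourhood
        $[W/G]$ with $W$ affine. This is the slice theorem of Alper, Hall and
        Rydh~\cite{AHR1,AHR2}.
    \item\label{known:smooth} A $\Theta$-stratum has smooth charts $[W/\Gm]$ with
        $W$ affine~\cite{AHH}, \cite[Proposition~1.14]{AHHR}. These charts forget
        the unipotent part of the stabilizers.
    \item\label{known:Modin} If the relative inertia of $\cS\to\cZ$ is flat, then
        $\cS$ is a gerbe over a stack that is affine over $\cZ$. This is due to
        Modin~\cite{Modin}, and it underlies the intrinsic non-reductive
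        invariant theory of Cooper and Modin~\cite{CM}.
\end{enumerate}
Two related problems remain. The first is to extend~\ref{known:AHR} to
non-reductive stabilizers. Such stabilizers are the rule for unstable objects,
and the lack of a local structure theorem for them is pointed out as an
obstacle for moduli of singular curves in~\cite{GMP}. The second is to decide
whether $\Theta$-strata are locally any more general than the
models~\eqref{eq:model}. We begin with the answer to the second problem.

\begin{theorem}\label{thm:strata}
    Let $\cX$ be a stack. Let $\cZ$ be a connected quasi-compact locally closed
    substack of $\Grad(\cX)$ or, more generally, a center in the sense of
    Definition~\ref{def:center}, and let $\cS=\Filt(\cX)\times_{\Grad(\cX)}\cZ$.
    Suppose that $\cZ\simeq[Z_0/\GL_n]$ with $Z_0$ affine (resp.~quasi-affine).
    Then there are a cocharacter $\mu$ of some $\GL_r$ and a contracted affine
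    (resp.~quasi-affine) $P$-scheme $Y$ such that $\cS\to\cZ$ is isomorphic to
    $[Y/P]\to[Y^\mu/M]$.
\end{theorem}

The conclusion is global. There is no hypothesis on the characteristic or on
flatness of stabilizers, and $\cX$ need not be a quotient stack, even locally.

\begin{corollary}\label{cor:strata}
    Let $\cX$ be a stack, let $\cZ$ be any center and define $\cS$ as above.
    \begin{enumerate}
        \item\label{it:res} The stack $\cS$ has the resolution property if and only if $\cZ$ has it.
        \item\label{it:gms} If $\cZ$ has a good moduli space, then, \'etale locally on that
            space, $\cS\to\cZ$ is of the form~\eqref{eq:model} with $Y$ affine.
        \item\label{it:fibre} Let $T\to\Grad(\cX)$ be a morphism from a scheme of finite type.
            Zariski locally on $T$, the stack $\Filt(\cX)\times_{\Grad(\cX)}T$ is
            the quotient of an affine scheme by a unipotent group $N$ as above.
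    \end{enumerate}
\end{corollary}

Part~\eqref{it:fibre} describes $\gr$ without the flatness hypothesis
of~\ref{known:Modin}. Part~\eqref{it:gms} says that for $\Theta$-strata the intrinsic
setting of~\cite{CM} locally agrees with the equivariant setting of~\cite{HHJ}.

For the first problem, let $k$ be an algebraically closed field. A
\emph{grading} of an affine group scheme $G$ of finite type is a cocharacter
$\lambda$ whose conjugation action on $G$ extends to $\Aone$. In this case
$G=U\rtimes L$, where $L$ is the centralizer of $\lambda$ and $U$ is unipotent
with positive weights on $\Lie U$. For $x\in\cX(k)$ we write $T_x$ for the space
of first order deformations of $x$.

\begin{theorem}\label{thm:local}
    Let $\cX$ be a stack over an algebraically closed field $k$ and let
    $x\in\cX(k)$ have stabilizer $G$. Let $\lambda$ be a grading of $G$ such that
    $L$ is linearly reductive and the weights of $\lambda$ on $T_x$ are non-negative.
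    \begin{enumerate}
        \item\label{it:quot} There are a contracted affine $P$-scheme $Y$, a point
            $y\in Y^\mu(k)$ and a representable \'etale morphism
            $([Y/P],y)\to(\cX,x)$ that induces an isomorphism of stabilizers at $y$.
        \item\label{it:slice} Suppose in addition that $G$ is smooth, the weights on $\Lie U$
            lie in $[a,b]$ and the weights on $T_x$ are at least $c$, where $a>0$,
            $c\geq0$ and
            \[
                b<2a+c.
            \]
            Then one can arrange that $[Y/P]\simeq[W/G]$, where $W$ is affine and
            $y$ corresponds to a $G$-fixed point.
    \end{enumerate}
\end{theorem}

For trivial $\lambda$ this is~\ref{known:AHR}. The inequality
in~\eqref{it:slice} always holds when $\Lie U$ has a single weight, for example
for the group of affine transformations of a line. It is sharp for all $a$ and
$c$, see Example~\ref{ex:heisenberg}. Our last result shows that no hypothesis on the
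stabilizer alone could replace the sign condition on $T_x$.

\begin{theorem}\label{thm:converse}
    Let $k$ be an algebraically closed field of characteristic zero and let $G$
    be any affine algebraic group that is not reductive. Then there are a stack
    $\cX$ of finite type with affine diagonal and a closed point $x$ with
    stabilizer $G$ such that no \'etale neighbourhood of $x$ is a quotient stack.
\end{theorem}

Together with~\ref{known:AHR}, this characterizes reductive groups in
characteristic zero as the stabilizers that force a stack to be locally a
quotient stack.

There are two main steps in the proofs of the positive results.
\begin{itemize}
    \item We need vector bundles on $\cS$ that detect unipotent automorphisms.
        An automorphism of a filtration is determined by its restrictions to the
        thickenings of $0\in\Aone$, and one thickening suffices for all
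        filtrations in $\cS$. This gives the bundles locally on $\cZ$. To make them
        global we use the method of Bragg, Hall and Mathur~\cite{BHM}, which
        rests on a result of Sch\"appi~\cite{Schappi}.
    \item A slice is a $G$-torsor on a neighbourhood of $x$, and its
        obstructions lie in cohomology groups that no longer vanish automatically.
        The contracting torus makes the relevant weight spaces stabilize along the
        thickenings of $x$, as in~\cite[\S3.4]{JS}. This reduces the vanishing to a
        count of weights.
\end{itemize}
The construction for Theorem~\ref{thm:converse} is independent of the rest and
is given in the appendix.

We do not know whether Theorem~\ref{thm:converse} holds for every non-reductive
group in positive characteristic. We also do not treat groups $L$ that are
reductive but not linearly reductive; the case $G=L$ is the subject
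of~\cite[Conjecture~6.15]{AH}.

\section{Filtrations and centers}

For a stack $\cX$, both $\Filt(\cX)$ and $\Grad(\cX)$ are stacks in our sense and
$\gr$ is of finite type~\cite[Propositions~1.1.2 and~1.3.8]{HL}. We write
$u\colon\Grad(\cX)\to\cX$ for the map that forgets the cocharacter. A vector $v$
has \emph{weight} $j$ if $t\cdot v=t^jv$. Thus functions on a contracted scheme
have non-positive weights.

A vector bundle $E$ on a stack $\cS$ is \emph{faithful} if, for every scheme $T$
and every $s\in\cS(T)$, the group $\Aut(s)$ acts faithfully on $s^*E$. This means
that the frame bundle of $E$ is an algebraic space. Given $\cS\to\cZ$, we call $E$
\emph{faithful over $\cZ$} if the same holds for the subgroups of automorphisms
that become the identity in $\cZ$.

\subsection{Known results}

We rely on the following three theorems.

\begin{theorem}[attractors,~\cite{Drinfeld,Richarz,AHR2}]\label{thm:BB}
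    Let $X$ be a quasi-separated algebraic space of finite type over $k$ with a
    $\Gm$-action. Let $X^0$ be its fixed locus and $X^+$ be the functor of
    equivariant maps $\Aone\to X$. Then $X^0$ is a closed subspace of $X$ and
    the evaluation at zero $X^+\to X^0$ is affine of finite type.
\end{theorem}

The monoid $\Aone$ acts on $X^+$ over $X^0$, and zero acts as the retraction onto
$X^0$. Hence $X^+$ is the relative spectrum of an algebra with non-positive
weights whose weight zero part is $\OO_{X^0}$.

\begin{theorem}[{\cite[Theorem~1.4.7]{HL}}]\label{thm:HL}
    Let $\GL_r$ act on a quasi-separated algebraic space $X$ of finite type. Then
    \[
        \Filt([X/\GL_r])=\coprod_\mu\,[X^{\mu,+}/P_\mu],\qquad
        \Grad([X/\GL_r])=\coprod_\mu\,[X^{\mu,0}/M_\mu],
    \]
    where $\mu$ runs over the dominant cocharacters. The maps $\ev$, $\gr$ and $u$
    are induced by the evaluations at one and at zero and by $X^{\mu,0}\subset X$.
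\end{theorem}

\begin{theorem}[\cite{AHR1,AHR2}]\label{thm:AHR}
    Let $\cZ$ be a stack.
    \begin{enumerate}
        \item\label{it:AHRpoint} Let $k$ be an algebraically closed field and let $z\in\cZ(k)$ have
            linearly reductive stabilizer $L$. Then there is a representable
            \'etale morphism $([\Spec B/L],w)\to(\cZ,z)$, with $w$ an $L$-fixed
            $k$-point, that induces the identity on $L$.
        \item\label{it:AHRgms} If $\cZ$ is of finite type and has a good moduli space, then
            \'etale locally on that space $\cZ\simeq[\Spec B/\GL_n]$.
    \end{enumerate}
\end{theorem}

In~\eqref{it:AHRpoint}, the stack $[\Spec B/L]$ is also a quotient of an affine
scheme by $\GL_n$, because $\GL_n/L$ is affine for every embedding $L\subset\GL_n$.

\subsection{Centers}

A $T$-point of $\Grad(\cX)$ is a pair $(x,\lambda)$, where $x\in\cX(T)$ and
$\lambda\colon\mathbb{G}_{m,T}\to\Aut(x)$ is a homomorphism. As $\Gm$ is
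commutative, $\lambda$ factors through $\Aut(x,\lambda)$. We call this the
\emph{canonical cocharacter} of the graded point.

\begin{definition}\label{def:center}
    A \emph{center} for $\cX$ is a connected stack $\cZ$ of finite type with a
    morphism $\zeta\colon\cZ\to\Grad(\cX)$ and with homomorphisms
    $\nu_z\colon\mathbb{G}_{m,T}\to\Aut(z)$, functorial in $z\in\cZ(T)$, that lift
    the canonical cocharacters of the points $\zeta(z)$.
\end{definition}

\begin{example}\label{ex:unramified}
    Let $\cZ$ be connected of finite type and let $\zeta$ be representable and
    unramified, for instance an immersion or a representable \'etale morphism.
    Then $\Aut(z)$ is an open subgroup of $\Aut(\zeta(z))$. Since $\Gm$ has
    connected fibers, the canonical cocharacter factors through it. So $\cZ$ is a center.
\end{example}

\begin{example}\label{ex:schemes}
    Let $T$ be a connected scheme of finite type and $T\to\Grad(\cX)$ be a
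    morphism. The canonical cocharacter extends it to $T\times B\Gm$, which is then a center.
\end{example}

Until the end of Section~\ref{sec:jets} we fix a center $\cZ$ and put
$\cS=\Filt(\cX)\times_{\Grad(\cX)}\cZ$. This is a stack of finite type. We denote
by $\pi\colon\cS\to\cZ$ the projection and by $\sigma$ its section. We also put
\[
    \beta\colon\cZ\to\Grad(\cS),\qquad z\mapsto(\sigma(z),\sigma\circ\nu_z).
\]

\begin{lemma}[contraction]\label{lem:contraction}
    There is a morphism $\alpha\colon\cS\to\Filt(\cS)$ with
    $\ev\circ\alpha\simeq\id$ and $\gr\circ\alpha\simeq\beta\circ\pi$. In particular
    $\cS$ is connected.
\end{lemma}
\begin{proof}
    A point of $\Theta$ is a line bundle with a section $(\cL,e)$, and the tensor
    product makes $\Theta$ a monoid. For a filtered point $f$ and a graded point
    $g$ of $\cX$ put
    \[
        (\cL,e)\cdot f=f((\cL,e)\otimes-),\qquad \cL\cdot g=g(\cL\otimes-).
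    \]
    Then $\gr((\cL,e)\cdot f)=\cL\cdot\gr(f)$ and
    $(\cL,0)\cdot f=\sigma(\cL\cdot\gr(f))$. The point $\cL\cdot g$ is the twist of
    $g$ by the $\Gm$-torsor of $\cL$ along the canonical cocharacter. If
    $\cL\cdot z$ denotes the twist of a point $z$ of $\cZ$ along $\nu_z$, we therefore have
    $\zeta(\cL\cdot z)=\cL\cdot\zeta(z)$. So the rule
    \[
        (\cL,e)\cdot(f,z)=((\cL,e)\cdot f,\ \cL\cdot z)
    \]
    defines a morphism $\Theta\times\cS\to\cS$, that is, a morphism $\alpha$. The
    unit $(\OO,1)$ acts as the identity, and
    $(\cL,0)\cdot(f,z)\simeq\sigma(\cL\cdot z)$ functorially. These are the two
    required isomorphisms. They show that each point of $\cS$ specializes to a
    point in the image of the connected stack $\cZ$, so $\cS$ is connected.
\end{proof}

\subsection{Presentations from vector bundles}

The next proposition reduces Theorem~\ref{thm:strata} to the construction of one
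vector bundle.

\begin{proposition}\label{prop:presentation}
    Suppose that $\cZ\simeq[Z_0/\GL_n]$ with $Z_0$ affine (resp.~quasi-affine) and
    that $\cS$ carries a vector bundle $E_1$ that is faithful over $\cZ$. Then $\pi$
    is isomorphic to $[Y/P]\to[Y^\mu/M]$ for a contracted affine
    (resp.~quasi-affine) $P$-scheme $Y$. Under this isomorphism, $\sigma$ is
    induced by the inclusion $Y^\mu\subset Y$ and $\nu$ is induced by $\mu$.
\end{proposition}
\begin{proof}
    Let $E_0$ be the vector bundle on $\cZ$ with frame bundle $Z_0$. The bundle
    $E=\pi^*E_0\oplus E_1$ is faithful, so $\cS=[X/\GL_r]$, where the algebraic
    space $X$ is its frame bundle. Since $\cS$ is connected, Theorem~\ref{thm:HL}
    gives a single $\mu$ such that $\alpha$ maps to $[X^+/P]$ and $\beta$ maps to
    $[X^0/M]$. Let $Y\to\cS$ be the pullback of the $P$-torsor $X^+$ by $\alpha$,
    and let $Z\to\cZ$ be the pullback of the $M$-torsor $X^0$ by $\beta$. The
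    isomorphism $\gr\circ\alpha\simeq\beta\circ\pi$ gives a $P$-equivariant morphism
    \[
        Y\to Y':=X^+\times_{X^0}Z,
    \]
    and $\pi$ is induced by the resulting map $Y\to Z$.

    We first look at $Z$. As $u\circ\beta=\sigma$, it is a reduction to $M$ of the
    frame bundle of $\sigma^*E=E_0\oplus\sigma^*E_1$, so it is closed in this frame
    bundle. The classifying map of $\sigma^*E$ factors as
    \[
        \cZ\to B\GL_n\times B\GL_{r-n}\to B\GL_r.
    \]
    The first map is affine (resp.~quasi-affine), because $\cZ\to B\GL_n$ is so and
    $B\GL_{r-n}$ has affine diagonal. The second is affine, because
    $\GL_r/(\GL_n\times\GL_{r-n})$ is affine. Hence $Z$ is an affine
    (resp.~quasi-affine) scheme. A point of $Z$ is a point $z$ of $\cZ$ with a frame
    of $\sigma^*E$ at $z$ in which $\nu_z$ acts as $\mu$. So $\mu$ moves every point
    of $Z$ to an isomorphic one, and therefore it acts trivially on the scheme $Z$.

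    By Theorem~\ref{thm:BB}, the scheme $Y'$ is affine over $Z$, and it is
    contracted with fixed locus $Z$. As $\ev\circ\alpha\simeq\id$, the composition
    $Y\to Y'\to X^+\to X$ is a reduction of the $\GL_r$-torsor $X\to\cS$ to $P$, so
    it is a closed immersion. Since $Y'$ is separated, $Y\to Y'$ is a closed
    immersion too. Thus $Y$ is affine over $Z$ and contracted.

    The fixed locus $Y^\mu\subset Z$ is cut out by the local functions on $Z$ that vanish
    on $Y$. The map $Y\to Z$ is the composition of the $N$-torsor
    $Y\to\cS\times_{\cZ}Z$ and of a projection that has a section, induced by $\sigma$. So
    there are no such functions except zero, and $Y^\mu=Z$. Finally, the inclusion
    $Y^\mu\subset Y\subset X$ is the map $Z\to X^0\subset X$ that induces $\beta$.
    This gives the claims about $\sigma$ and $\nu$.
\end{proof}

\section{Jets of filtrations}\label{sec:jets}

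In this section we construct the bundle $E_1$. We first describe a class of
sheaves from which vector bundles can be extracted, and then find a sheaf in this
class that detects all relative automorphisms.

\subsection{Approximable sheaves}

On a stack of finite type every quasi-coherent sheaf is the union of its coherent
subsheaves, and $\Hom(C,-)$ commutes with filtered colimits for coherent $C$.

\begin{definition}
    A quasi-coherent sheaf $F$ on a stack of finite type is \emph{approximable} if
    every map from a coherent sheaf to $F$ factors through a vector bundle.
\end{definition}

The following lemma is a version of arguments from~\cite{Schappi,BHM}. We
include the short proof.

\begin{lemma}\label{lem:approx}
    All stacks and schemes below are of finite type.
    \begin{enumerate}
        \item\label{it:push} Let $\cZ$ have the resolution property, let
            $g\colon Z'\to\cZ$ be a flat morphism from an affine scheme and let
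            $F_0$ be a vector bundle on $Z'$. Then $g_*F_0$ is approximable.
        \item\label{it:pull} A pullback of an approximable sheaf is approximable.
        \item\label{it:ext} An extension of approximable sheaves is approximable.
    \end{enumerate}
\end{lemma}
\begin{proof}
    \eqref{it:push} A map $C\to g_*F_0$ from a coherent sheaf is the same as a map
    $g^*C\to F_0$, or a map $F_0^\vee\to(g^*C)^\vee=g^*(C^\vee)$. Choose a vector
    bundle $E$ and a surjection $E^\vee\to C^\vee$; it is dual to a map $C\to E$.
    Since $F_0^\vee$ is projective, our map lifts to $F_0^\vee\to g^*E^\vee$. This lift
    corresponds to a factorization $C\to E\to g_*F_0$.

    \eqref{it:pull} Let $F$ be approximable and $p$ be a morphism. Write $F$ as the
    union of its coherent subsheaves $C_i$. A map from a coherent sheaf to $p^*F$
    factors through some $p^*C_i$, and $C_i\to F$ factors through a vector bundle.

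    \eqref{it:ext} Let $0\to F'\to F\to F''\to0$ be exact with $F'$, $F''$
    approximable, and let $C\to F$ be a map from a coherent sheaf. Factor
    $C\to F''$ through a vector bundle and pull the extension back to it. This
    reduces us to the case where $F''$ is a vector bundle. Choose a coherent
    $C_1\subset F$ that contains the image of $C$ and surjects onto $F''$. Factor the
    inclusion of $C_1\cap F'$ in $F'$ through a vector bundle $E'$. The pushout $E$ of
    $C_1\leftarrow C_1\cap F'\to E'$ is an extension of $F''$ by $E'$, so it is a
    vector bundle, and $C\to F$ factors through it.
\end{proof}

\subsection{Stabilization of automorphisms}

As $\cZ$ is quasi-compact, we can choose a smooth morphism $V\to\cX$ from an
affine scheme and a smooth surjection $g\colon Z'\to\cZ$ from an affine scheme,
together with a lift $Z'\to V$ of $u\circ\zeta\circ g$. Put
$\cS'=\cS\times_{\cZ}Z'$, with projections $q\colon\cS'\to\cS$ and
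$\pi'\colon\cS'\to Z'$.

The universal filtration gives a map $\Aone\times\cS'\to\Theta\times\cS'\to\cX$. Let
\[
    Q=(\Aone\times\cS')\times_{\cX}V.
\]
The morphism $Q\to\Aone\times\cS'$ is representable, smooth and separated. Its
restriction to $0\times\cS'$ is the pullback of $Z'\times_{\cX}V\to Z'$. The latter
has a section, given by the chosen lift; let $\Omega$ be its conormal bundle. We
obtain a section of $Q\to\cS'$ lying over $0\in\Aone$. Let $J$ be its ideal and let
$A_m$ be the pushforward of $\OO_Q/J^{m+1}$ to $\cS'$.

\begin{lemma}\label{lem:jetfiltration}
    The sheaf $A_m$ is a vector bundle. It has a finite filtration whose quotients
    are pullbacks of vector bundles on $Z'$.
\end{lemma}
\begin{proof}
    By smoothness, $J^i/J^{i+1}=\Sym^i(J/J^2)$ and there is an exact sequence
    \[
        0\to\OO_{\cS'}\to J/J^2\to\pi'^*\Omega\to0,
    \]
    where the subsheaf is spanned by the coordinate $t$ of $\Aone$. Hence
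    $J^i/J^{i+1}$ has a filtration with quotients $\pi'^*\Sym^j\Omega$, $0\leq j\leq i$.
\end{proof}

\begin{lemma}[stabilization]\label{lem:jetfaithful}
    The bundle $A_m$ is faithful for all large $m$.
\end{lemma}
\begin{proof}
    Let $K_m$ be the kernel of the action of the inertia stack of $\cS'$ on $A_m$.
    These are closed substacks of a Noetherian stack and $K_{m+1}\subset K_m$, so
    the sequence stabilizes. It is therefore enough to show that an automorphism
    that acts trivially on all $A_m$ is the identity.

    Let $T$ be affine and take a $T$-point of $\cS'$, with filtration
    $f\colon\Theta_T\to\cX$. Since $Z'$ is a scheme, an automorphism of this point is
    determined by the induced automorphism $\gamma$ of $f|_{\Aone_T}$. A point of
    $Q_T=\Aone_T\times_{\cX}V$ consists of a point $p$ of $\Aone_T$, a point of $V$
    and an isomorphism between their images in $\cX$. The automorphism $\gamma$ acts
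    by composing this isomorphism with $p^*\gamma$. So if $\gamma$ acts trivially on
    the subspace $Q_{T,m}\subset Q_T$ defined by $J^{m+1}$, then the pullback of
    $\gamma$ to $Q_{T,m}$ is the identity.

    By smoothness, the section of $Q_T\to\Aone_T$ over $0$ extends over the subscheme
    $t^{m+1}=0$, and the extension factors through $Q_{T,m}$. Hence $\gamma$ is the
    identity modulo $t^{m+1}$. The diagonal of $\cX$ is separated, so the locus
    where $\gamma$ is the identity is a closed subscheme of $\Aone_T$. If $\gamma$ acts
    trivially on all $A_m$, then its ideal lies in $\bigcap_m(t^{m+1})=0$.
\end{proof}

\begin{proposition}\label{prop:bundle}
    If $\cZ\simeq[Z_0/\GL_n]$ with $Z_0$ quasi-affine, then $\cS$ carries a vector
    bundle that is faithful over $\cZ$.
\end{proposition}
\begin{proof}
    The stack $\cZ$ has affine diagonal and the resolution
    property~\cite{Thomason}. In particular $g$ and $q$ are affine. So $q_*$ is exact
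    and $q_*\pi'^*F_0=\pi^*g_*F_0$ for every vector bundle $F_0$ on $Z'$. Fix $m$ such
    that $A_m$ is faithful. By Lemmas~\ref{lem:jetfiltration} and~\ref{lem:approx},
    the sheaf $q_*A_m$ is approximable.

    The map $q^*q_*A_m\to A_m$ is surjective, so there is a coherent subsheaf
    $C\subset q_*A_m$ such that $q^*C\to A_m$ is surjective. Factor $C\to q_*A_m$
    through a vector bundle $E_1$. Then $A_m$ is a quotient of $q^*E_1$, so $q^*E_1$ is
    faithful. The inertia of $\cS'$ is the pullback of the relative inertia of
    $\cS\to\cZ$ along the smooth cover $q$. Hence $E_1$ is faithful over $\cZ$.
\end{proof}

\section{Local structure}

In the first three subsections $k$ is an algebraically closed field.

\subsection{Deformations of split filtrations}

The sign condition on the tangent space enters through the following lemma.

\begin{lemma}\label{lem:etale}
    The morphism $\ev\colon\Filt(\cX)\to\cX$ is representable. Let $x\in\cX(k)$ have
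    stabilizer $G$ and let $\lambda$ be a grading of $G$ with trivial kernel and with
    non-negative weights on $T_x$. Then $\ev$ is \'etale at $f=\sigma(x,\lambda)$ and
    identifies the stabilizer of $f$ with $G$.
\end{lemma}
\begin{proof}
    The open point of $\Theta_T$ is schematically dense and the diagonal of $\cX$ is
    separated, so $\ev$ is injective on automorphism groups, that is, representable.
    The automorphisms of $f$ are the maps $\Aone\to G$ that are equivariant for
    conjugation by $\lambda$. As $\lambda$ is a grading, evaluation at one identifies
    this group scheme with $G$.

    Let $A\to A_0$ be a surjection of Artinian local $k$-algebras with residue field
    $k$ and one-dimensional kernel, and let $f_0\colon\Theta_{A_0}\to\cX$ be a
    deformation of $f$. We must show that extending $f_0$ over $A$ is equivalent to
    extending $\ev(f_0)$. The morphism $f_0$ is representable, because $\lambda$ has
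    trivial kernel. By~\cite[Theorem~1.5]{Olsson}, the automorphisms of extensions of
    $f_0$, their isomorphism classes and the obstruction to their existence are
    governed by the groups
    \[
        E^i=\Ext^i(\mathbf{L}f^*\mathbb{L}_{\cX},\OO_\Theta),\qquad i=-1,0,1.
    \]
    For $\ev(f_0)$ the corresponding groups are
    $D^i=\Ext^i(\mathbf{L}x^*\mathbb{L}_{\cX},k)$, and the two theories are related
    by restriction to the open substack $\Spec A\subset\Theta_A$.

    Each $D^i$ is a finite-dimensional representation of $\Gm$ through $\lambda$.
    Since $f$ factors through $B\Gm$, the group $E^i$ is the space of equivariant maps
    $\Aone\to D^i$, and $E^i\to D^i$ is the evaluation at one. It is injective, and its
    image is the sum of the non-negative weight spaces. For $D^{-1}=\Lie G$ and
    $D^0=T_x$ this is everything. So $\ev$ is bijective on infinitesimal automorphisms
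    and on tangent spaces and injective on obstructions, which gives the equivalence.
\end{proof}

\subsection{Cohomology of contracted quotients}\label{ssec:setup}

In this subsection and the next we work in the following setup. Let $Y$ be a
contracted affine $P$-scheme, $Z=Y^\mu$ and $y\in Z(k)$. Put $\cS=[Y/P]$ and
$\cZ=[Z/M]$. The stabilizer $G\subset P$ of $y$ is graded by $\mu$, with $U=G\cap N$ and
$L=G\cap M$. We assume that $L$ is linearly reductive and that we are given an
isomorphism $\cZ\simeq[\Spec B/L]$ that sends $y$ to a fixed point and is the identity
on $L$.

Let $R=B^L=\OO(Z)^M$ and let $\mm\subset R$ be the maximal ideal of $y$. We view
$\OO(Z)$ as the weight zero part of $\OO(Y)$; it consists of $N$-invariant
functions. By \emph{shrinking} we mean inverting an element of $R\setminus\mm$. This
preserves the setup.

\begin{lemma}[shrinking]\label{lem:shrink}
    Let $C\subset Y$ be a closed $P$-stable subset with $y\notin C$. Then some
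    $h\in R\setminus\mm$ vanishes on $C$. In particular, the orbit of $y$ is closed.
\end{lemma}
\begin{proof}
    The set $C\cap Z$ corresponds to a closed $L$-stable subset of $\Spec B$ that
    misses the fixed point. By linear reductivity, some $h\in R\setminus\mm$ vanishes
    on it. Multiplication by zero maps $C$ to $C\cap Z$, so $h$ vanishes on $C$. For
    the last claim, take for $C$ the boundary of the orbit and note that $h$ is a
    nonzero constant on the orbit closure.
\end{proof}

Thus $BG$ is a closed substack of $\cS$. Let $I$ be its ideal. The next lemma is a
cohomological counterpart of the stabilization of weight spaces
in~\cite[\S3.4]{JS}. A theorem on formal functions for graded unipotent
groups over a complete base is proven in~\cite[Theorem~1.3]{AHL}.

\begin{lemma}[vanishing]\label{lem:vanishing}
    Let $F$ be a coherent sheaf on $\cS$ and let $i\geq0$. If
    $H^i(G,I^nF/I^{n+1}F)=0$ for all $n\geq0$, then $H^i(\cS,F)=0$ after shrinking.
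\end{lemma}
\begin{proof}
    View $F$ as a $P$-equivariant $\OO(Y)$-module. The Hochschild complex
    $\OO(N)^{\otimes\bullet}\otimes F$ consists of $M$-equivariant $\OO(Z)$-modules,
    that is, of quasi-coherent sheaves on $\cZ$. These have no higher cohomology, as
    $L$ is linearly reductive. So the cohomology of $F$ on $\cS$ is computed by
    \[
        C^j(F)=(\OO(N)^{\otimes j}\otimes F)^M,
    \]
    and each $C^j$ is an exact $R$-linear functor. The algebra $\OO(N^j\times Y)$ has
    non-positive weights and its weight zero part is $\OO(Z)$. Hence the weight zero
    part of $\OO(N)^{\otimes j}\otimes F$ is coherent on $\cZ$, and $C^j(F)$ is a finite
    $R$-module.

    We claim that for every $e$ there is an $n$ such that
    \begin{equation}\label{eq:cofinal}
        C^i(I^nF)\subset\mm^eC^i(F).
    \end{equation}
    Put $\bar F=F/\mm^eF$ and $K=\bigcap_nI^n\bar F$. By the Artin--Rees lemma $IK=K$, so
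    the support of $K$ is a closed $P$-stable subset that misses $y$. By
    Lemma~\ref{lem:shrink}, some $h\in R\setminus\mm$ acts nilpotently on $K$. It also acts
    invertibly, because $\mm^eK=0$. So $K=0$. The subspaces $C^i(I^n\bar F)$ of the
    finite-dimensional space $C^i(\bar F)=C^i(F)/\mm^eC^i(F)$ thus have zero intersection.
    Therefore one of them is zero, which proves~\eqref{eq:cofinal}.

    Let $\xi\in C^i(F)$ be a cocycle. By assumption $H^i(\cS,F/I^nF)=0$, so $\xi$ lies in
    $dC^{i-1}(F)+C^i(I^nF)$ for every $n$. By~\eqref{eq:cofinal} it lies in
    $dC^{i-1}(F)+\mm^eC^i(F)$ for every $e$. Krull's intersection theorem, applied to
    $C^i(F)/dC^{i-1}(F)$, shows that $\xi$ becomes a coboundary after localizing at
    $\mm$. So the finite $R$-module $H^i(\cS,F)$ is killed by an element of
    $R\setminus\mm$. Its formation commutes with shrinking, and the lemma follows.
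\end{proof}

\subsection{Slices}

We need one more lemma, which is a variant of the results on free actions of
graded unipotent groups in~\cite{BDHK,Modin}.

\begin{lemma}[free actions]\label{lem:free}
    If $U$ is trivial, then $\cS\to\cZ$ is affine after shrinking.
\end{lemma}
\begin{proof}
    Let $K\subset N\times Y$ be the stabilizer group scheme and let $J\subset\OO(K)$ be
    the ideal of its unit section. The $P$-equivariant coherent sheaf $J/J^2$ on $Y$
    has zero fiber at $y$, so by Lemma~\ref{lem:shrink} we may assume that $J=J^2$.
    The ideal $J$ is generated by functions on $N$ that vanish at the unit, so all
    its weights are negative. Looking at the largest weight, we get $J=0$.

    Thus $N$ acts freely and $X=Y/N$ is an algebraic space. The monoid $\Aone$ acts
    compatibly on $N$ and on $Y$, hence on $X$, and zero acts by the composition
    $X\to Z\to X^0\subset X$. So the identity of $X$ factors through $X^+\times_{X^0}Z$,
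    which is an affine scheme by Theorem~\ref{thm:BB}. A retract of an affine scheme
    is a closed subscheme of it. Hence $X$ is affine, and so is the morphism
    $\cS=[X/M]\to[Z/M]$.
\end{proof}

\begin{proposition}[slice]\label{prop:slice}
    Suppose that $G$ is smooth, the weights on $\Lie U$ lie in $[a,b]$ and the weights on the
    tangent space $T_y$ of $\cS$ are at least $c$, where $a>0$, $c\geq0$ and $b<2a+c$. Then,
    after shrinking, there is an affine morphism $\varphi\colon\cS\to BG$ that restricts
    to the identity on $BG\subset\cS$.
\end{proposition}
\begin{proof}
    We start by filtering $G$. The group $U$ is smooth and contracted to its unit,
    so $\OO(U)$ is a polynomial ring on homogeneous generators with weights in
    $[-b,-a]$. The generators of weight at least $-j$ generate an $L$-stable Hopf
    subalgebra, which defines a quotient $U_j$ of $U$. Put $G_j=U_j\rtimes L$, so
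    that $G_0=L$ and $G_j=G$ for $j\geq b$. The kernel $V_j$ of $G_j\to G_{j-1}$ is an affine
    space whose coordinates all have weight $-j$. For weight reasons, its group law
    is addition, $U_j$ centralizes it and $L$ acts on it linearly. Thus $V_j$ is a
    representation of $L$ of weight $j$.

    Let $\varphi_0\colon\cS\to\cZ\to BL$ be the given map and let $\cV_j$ be the vector
    bundle on $\cS$ associated to $V_j$. Since $G$ is smooth, $I/I^2=T_y^\vee$. So for
    $n\geq1$ and $j\leq b$ the representation $F_n=I^n\cV_j/I^{n+1}\cV_j$ has weights at most
    $b-c$. The augmentation ideal of $\OO(U)$ has weights at most $-a$. Hence the
    degree two term of the normalized Hochschild complex of $U$ with values in $F_n$
    has weights at most $b-c-2a<0$. It follows that
    \[
        H^2(G,F_n)=H^2(U,F_n)^L=0.
    \]
    By Lemma~\ref{lem:vanishing} we may assume that $H^2(\cS,I\cV_j)=0$ for all $j\leq b$.
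    Then the restriction $H^i(\cS,\cV_j)\to H^i(BG,V_j)$ is injective for $i=2$ and
    surjective for $i=1$.

    Suppose that we have lifted $\varphi_0$ to $\varphi_{j-1}\colon\cS\to BG_{j-1}$, restricting
    to the natural map on $BG$. The lifts of $\varphi_{j-1}$ to $BG_j$ form a gerbe on $\cS$
    banded by $\cV_j$, and the natural map $BG\to BG_j$ is a section of it over $BG$. By
    the injectivity, the gerbe has a global section. By the surjectivity, we can twist
    this section by a $\cV_j$-torsor so that it agrees with the given one over $BG$.
    By induction we get $\varphi\colon\cS\to BG$ that lifts $\varphi_0$ and is the identity on $BG$.

    It remains to make $\varphi$ affine. Let $\cT_j=\cS\times_{BG_j}BL$ and
    $\cT=\cS\times_{BG}BL$. Each $\cT_j\to\cT_{j-1}$ is a torsor under the pullback of
    $\cV_j$, and $\cT_0=\cS$. So $\cT=[Y_1/P]$ for the affine scheme $Y_1=\cT\times_{\cS}Y$. The
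    bundle $\cV_j$ comes from $\cZ$. The weights of $\mu$ on $\cV_j|_Z$ are locally
    constant, so after shrinking they are all equal to $j>0$. A $\Gm$-equivariant torsor under
    a vector bundle on an affine scheme is equivariantly trivial. Therefore
    \[
        \OO(Y_1)\simeq\OO(Y)\otimes_{\OO(Z)}\Sym\Big(\bigoplus_j\cV_j^\vee|_Z\Big)
    \]
    as graded algebras. Hence $Y_1$ is contracted and $Y_1^\mu\to Z$ is an isomorphism.

    The fiber of $Y_1$ over $y$ is $G/L$. Its base point is fixed by $\mu$ and has
    stabilizer $L$. So Lemma~\ref{lem:free} applies to $Y_1$, and after shrinking
    $\cT\to\cZ$ is affine. Then $\cT\to\cZ\to BL$ is affine. This morphism is the base
    change of $\varphi$ along the smooth surjection $BL\to BG$, so $\varphi$ is affine.
\end{proof}

\begin{example}[sharpness]\label{ex:heisenberg}
    Fix integers $a>0$ and $c\geq0$. Over the line with coordinate $\tau$ consider the
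    group scheme $\mathcal{U}$ with fibers $\mathbb{A}^3$ and with multiplication
    \[
        (x_1,x_2,x_3)(x_1',x_2',x_3')=(x_1+x_1',\ x_2+x_2',\ x_3+x_3'+\tau x_1x_2').
    \]
    Let $\Gm$ act with weights $a,a,2a+c$ on the fibers and with weight $c$ on the
    line, and put $\cX=[B\mathcal{U}/\Gm]$. The point $\tau=0$ has stabilizer
    $G=\Ga^3\rtimes\Gm$ and tangent weight $c$, so $b=2a+c$. Every other stabilizer
    contains a connected non-commutative unipotent group, and $G$ has no such
    subgroup. A representable \'etale morphism has open image and preserves the
    identity components of stabilizers. So the conclusion of
    Theorem~\ref{thm:local}\eqref{it:slice} fails for $\cX$.
\end{example}

\subsection{Main proofs}

We now assemble the results above.

\begin{proof}[Proof of Theorem~\ref{thm:strata}]
    A connected quasi-compact locally closed substack of $\Grad(\cX)$ is a center by
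    Example~\ref{ex:unramified}. Proposition~\ref{prop:bundle} gives a vector bundle on
    $\cS$ that is faithful over $\cZ$, and Proposition~\ref{prop:presentation} turns it into
    the required presentation.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:strata}]
    \eqref{it:res} If $\cZ$ has the resolution property, then $\cZ\simeq[Z_0/\GL_n]$ with
    $Z_0$ quasi-affine, by the theorem of Totaro and Gross~\cite{Totaro,Gross}. By
    Theorem~\ref{thm:strata}, the stack $\cS$ is quasi-affine over $BP_{\mathbb{Z}}$. The
    latter has the resolution property~\cite{Thomason}, hence so does $\cS$. Conversely, let $F$ be
    coherent on $\cZ$. If a vector bundle $E$ surjects onto $\pi^*F$, then $\sigma^*E$
    surjects onto $F$.

    \eqref{it:gms} Base change along an \'etale morphism from an affine scheme to the good
    moduli space does not change automorphism groups. So the connected components of
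    the base change of $\cZ$ are centers. Now apply
    Theorem~\ref{thm:AHR}\eqref{it:AHRgms} and Theorem~\ref{thm:strata}.

    \eqref{it:fibre} We may take $T$ affine and connected. Apply Theorem~\ref{thm:strata} to the
    center $\cZ=T\times B\Gm$ of Example~\ref{ex:schemes}. As $M$ is a product of general linear
    groups, the map $T\to\cZ=[Y^\mu/M]$ lifts to $Y^\mu$ Zariski locally on $T$. For such a
    lift we have $\cS\times_{\cZ}T=[(Y\times_{Y^\mu}T)/N]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
    If $\lambda$ is trivial, then $G=L$ and both parts follow from
    Theorem~\ref{thm:AHR}\eqref{it:AHRpoint}. Otherwise we divide $\Gm$ by the kernel of
    $\lambda$. This rescales all weights by the same positive factor, so we may assume that
    the kernel is trivial.

    The graded point $z=(x,\lambda)$ has stabilizer $L$. Theorem~\ref{thm:AHR}\eqref{it:AHRpoint}
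    gives a representable \'etale neighbourhood $(\cZ,w)$ of $z$ in $\Grad(\cX)$ with
    $\cZ=[\Spec B/L]$, which we may take connected. It is a center by
    Example~\ref{ex:unramified}. Propositions~\ref{prop:bundle} and~\ref{prop:presentation} give
    $\cS=[Y/P]$ with $Y$ affine and contracted. Choose $y\in Y^\mu(k)$ over $w$; it represents the
    point $\sigma(w)$. By Lemma~\ref{lem:etale}, the composition
    \[
        [Y/P]=\cS\to\Filt(\cX)\to\cX
    \]
    is representable, is \'etale at $y$ and identifies the stabilizer of $y$ with $G$. This
    identification sends $\mu$ to $\lambda$, by the last claim of
    Proposition~\ref{prop:presentation}. So we are in the setup of
    Subsection~\ref{ssec:setup}. Lemma~\ref{lem:shrink} removes the locus where the composition
    is not \'etale, which proves~\eqref{it:quot}.

    Under the assumptions of~\eqref{it:slice}, Proposition~\ref{prop:slice} applies, because
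    $T_y=T_x$. Let $W$ be the $G$-torsor over $\cS$ classified by $\varphi$. It is an affine
    scheme, $\cS=[W/G]$, and the preimage of $BG$ in $W$ is a fixed point.
\end{proof}

\appendix
\section{Stacks that are not locally quotient stacks}

Here $k$ is an algebraically closed field of characteristic zero. We prove
Theorem~\ref{thm:converse} first for $G=\Ga$ and then enlarge the stabilizer. Both steps use
the following result of Ferrand.

\begin{lemma}[pinching,~{\cite[Th\'eor\`eme~2.2]{Ferrand}, \cite[Tag~08KQ]{Stacks}}]\label{lem:ferrand}
    Let $V_0'\subset V'$ be a closed immersion and $V_0'\to V_0$ be a morphism of affine
    schemes. Let $V$ be their pushout in affine schemes. Base change is an equivalence
    between flat affine $V$-schemes $D$ and triples consisting of a flat affine $V'$-scheme
    $D'$, a flat affine $V_0$-scheme $D_0$ and an isomorphism of their pullbacks to $V_0'$. The
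    inverse is given by the pushout. If $D'\to V'$ and $D_0\to V_0$ are smooth, then so is $D\to V$.
\end{lemma}

Consider the group scheme $\widetilde H=\Spec k[t,x,(1+tx)^{-1}]$ over $k[t]$ with the law
$x+x'+txx'$. Away from $t=0$, the character $\chi=1+tx$ identifies it with $\Gm$. This
degeneration of $\Gm$ to $\Ga$ is used in~\cite{AHR1} to show that slices need not exist for
non-reductive stabilizers. However, $B\widetilde H$ is still a quotient stack, and so we pinch it.

Over $k[t]/(t^3)$ the truncated logarithm $x-tx^2/2+t^2x^3/3$ is an isomorphism from
$\widetilde H$ to $\Ga$. Let $C=\Spec(k+t^3k[t])$, with singular point $0$. By
Lemma~\ref{lem:ferrand} there is a smooth affine group scheme $H$ over $C$ that pulls back to
$\widetilde H$ over $k[t]$ and has fiber $\Ga$ over $0$. We also write $0$ for the corresponding
closed point of $BH$.

\begin{proposition}\label{prop:pinched}
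    No \'etale neighbourhood of $0\in BH$ is a quotient stack.
\end{proposition}
\begin{proof}
    Suppose that $\cW\to BH$ is an \'etale neighbourhood with a faithful vector bundle. Let
    $A=k+t^3k[[t]]$ be the complete local ring of $C$ at $0$. By Hensel's lemma the map
    $\Spec A\to C\to BH$ lifts to $\cW$. Let $H'$ be the automorphism group of the lift. The
    diagonal of $\cW\to BH$ is \'etale, so $H'\to H_A$ is \'etale and $\Lie H'=\Lie H_A$. Let
    $\xi$ be a generator of this free $A$-module of rank one. Over $k[[t]]$ we have
    $\xi=\varepsilon\,\partial_x$ for a unit $\varepsilon$, so $d\chi(\xi)=\varepsilon t$.

    The vector bundle gives a monomorphism $H'\to\GL_{r,A}$. Let $\Xi$ be the image of $\xi$;
    it is a matrix with entries in $A$. Over an algebraic closure of $k((t))$, the identity
    component of $H'$ is a linear group isogenous to $\Gm$, so it is $\Gm$. The character $\chi$
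    restricts to a nonzero weight $e$ of this torus. Let $n_1,\ldots,n_r$ be its weights in our
    representation; they are integers, not all zero. The eigenvalues of $\Xi$ are
    $n_i\varepsilon t/e$, so
    \[
        \tr(\Xi^2)=\frac{n_1^2+\dots+n_r^2}{e^2}\,\varepsilon^2t^2.
    \]
    As the characteristic is zero, this series has order exactly two. But $A$ has no element of
    order two, which is a contradiction.
\end{proof}

\begin{remark}
    The construction is equivariant for the action of $\Gm$ that scales $x$ with weight $1$
    and $t$ with weight $-1$. The stack $[BH/\Gm]$ is not locally a quotient stack either. Its
    closed point has the graded stabilizer $\Ga\rtimes\Gm$ and tangent weights $-3,-4,-5$. With
    tangent weights of the opposite sign, Theorem~\ref{thm:local} would give a slice.
\end{remark}

To enlarge the stabilizer, we glue $BG$ to $BH$ along $B\Ga$ and pass to a model of finite
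type. Such pushouts of stacks are constructed in general in~\cite{AHHR}. In our case both
operations can be carried out directly on groupoids.

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
    It is enough to find $\cX$ and $x$ as in the statement, together with a representable morphism
    $BH\to\cX$ that sends $0$ to $x$. Indeed, if an \'etale neighbourhood of $x$ were a quotient
    stack, then so would be its pullback to $BH$, contrary to Proposition~\ref{prop:pinched}.

    \emph{A presentation of $BH$.} Let $U\neq1$ be the unipotent radical of $G$ and choose a
    subgroup $\Ga$ of the center of $U$. The variety $Q=G/\Ga$ is affine, since it is a bundle over
    the affine group $G/U$ with affine fiber $U/\Ga$. So the $\Ga$-torsor $G\to Q$ has a section
    $\rho$. The stack $BH$ is presented by the smooth groupoid
    \[
        D'=Q\times Q\times H\rightrightarrows V'=Q\times C,
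    \]
    where $(q',q,h)$, with $h$ over $p\in C$, is an arrow from $(q,p)$ to $(q',p)$. We write
    $\mathsf{s}$ and $\mathsf{t}$ for source and target maps. Let $G$ act on $V'$ through $Q$. Choose a
    morphism of schemes $\ell\colon H\to\Ga$ that is the identity on the fiber over $0$, and put
    \[
        \kappa\colon D'\to G,\qquad \kappa(q',q,h)=\rho(q')\,\ell(h)\,\rho(q)^{-1}.
    \]
    Then $\mathsf{t}=\kappa\cdot\mathsf{s}$. Over $0\in C$, the map $(\kappa,\mathsf{s})$ identifies $D'$
    with the action groupoid $G\times Q\rightrightarrows Q$.

    \emph{Gluing.} Let $V$ be the pushout of $V'\supset Q\to\Spec k$ and let $D$ be the pushout of
    $D'\supset G\times Q\to G$, both in affine schemes. The ring $\OO(V)$ is a $G$-stable subalgebra of
    $\OO(V')$. The maps $\mathsf{s}$, $\mathsf{t}$, $\kappa$, the unit and the inverse descend to $D$ and $V$.
    By Lemma~\ref{lem:ferrand}, both $\mathsf{s},\mathsf{t}\colon D\to V$ are smooth, with base changes $D'\to V'$
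    and $G\to\Spec k$. By the same lemma, $D^{(2)}=D\times_{\mathsf{s},V,\mathsf{t}}D$ is the pushout of
    $D'\times_{V'}D'$ and $G\times G$, so the composition descends too. The morphism $V'\to V$ is
    schematically dominant, and so are its flat base changes. Hence the groupoid axioms and the
    identity $\mathsf{t}=\kappa\cdot\mathsf{s}$ hold for $D\rightrightarrows V$.

    \emph{A model of finite type.} The algebra $\OO(V)$ is the union of its finitely generated
    $G$-stable subalgebras $\OO(V_i)$. For large $i$ there is a smooth affine morphism
    $\mathsf{s}_i\colon D_i\to V_i$ that pulls back to $\mathsf{s}$, and a morphism $\kappa_i\colon D_i\to G$ that
    induces $\kappa$. Define $\mathsf{t}_i=\kappa_i\cdot\mathsf{s}_i$. Regard each scheme of composable arrows as a
    scheme over $V$, or $V_i$, by the source of the composite. Since $V\to V_i$ is $G$-equivariant,
    $D^{(2)}$ is the pullback of the smooth $V_i$-scheme $D_i\times_{\mathsf{s}_i,V_i,\mathsf{t}_i}D_i$, and likewise
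    for triples of arrows. The unit $V\to D$, the composition $D^{(2)}\to D$ and the map $D\to D^{(2)}$,
    $d\mapsto(d^{-1},d)$, are morphisms of finitely presented $V$-schemes. So they descend to $V_i$ after
    increasing $i$. The groupoid axioms are equalities of morphisms from flat $V_i$-schemes to affine
    schemes. They hold after the schematically dominant base change $V\to V_i$, hence they hold over $V_i$.

    Put $\cX=[V_i/D_i]$. It is of finite type and has affine diagonal. Let $v\in V_i$ be the image of
    $Q\subset V'$. It is a $G$-fixed point and $\mathsf{s}_i^{-1}(v)=G$, so it defines a closed point $x$ of $\cX$
    with stabilizer $G$. Finally, $D'=D_i\times_{V_i}V'$, so the morphism of groupoids $D'\to D_i$ induces a
    representable morphism $BH\to\cX$. It sends $0$ to $x$, as required.
\end{proof}

\end{document}
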